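\documentclass[12pt, leqno]{amsart}

\usepackage{amssymb, hyperref}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{example}[theorem]{Example}

\newcommand\bP{{\mathbb P}}
\newcommand\cK{{\mathcal K}}
\newcommand\cO{{\mathcal O}}
\newcommand\cU{{\mathcal U}}
\newcommand\fb{\mathfrak{b}}
\newcommand\fg{\mathfrak{g}}
\newcommand\fp{\mathfrak{p}}
\newcommand\hf{\widehat{f}}
\newcommand\hx{\widehat{x}}
\newcommand\hw{\widehat{w}}
\newcommand\hX{\widehat{X}}
\newcommand\hpi{\widehat{\pi}}
\newcommand\bir{{\rm bir}}
\newcommand\Aut{{\rm Aut}}
\newcommand\Hom{{\rm Hom}}
\newcommand\RatCurves{{\rm RatCurves}}
\newcommand\SL{{\rm SL}}

\numberwithin{equation}{section}

\title{Minimal rational curves on resolutions of minuscule Schubert varieties}
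\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short proof of the theorem of Brion and Kannan which describes
the families of minimal rational curves on Perrin's resolutions of minuscule
Schubert varieties. By Borel's fixed point theorem, every such family contains
the strict transform of a translated Schubert line, and this curve
determines the family.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:int}

The lines through a point of a flag variety $G/P$ are well understood
(see e.g.~\cite{LM}), and those which lie in a given Schubert variety are
a basic tool in the rigidity results of Hong and Mok (see \cite{HoM}).
On a resolution of a singular Schubert variety, the part of the lines is taken
by the minimal families of rational curves, that is, the families whose members
through a general point form a non-empty projective scheme. These families have
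recently been used to compute Gromov widths (see \cite{BS}).

When $G/P$ is minuscule, Perrin constructed in \cite{Pe07} birational models
$\hX(\hw) \to X(w)$ of its Schubert varieties, extending work of Zelevinsky
and of Sankaran and Vanchinathan (see \cite{Zelevinsky, SV}). These generalized
Bott-Samelson varieties are attached to factorizations $w = w_1 \cdots w_m$
in the Weyl group; they are towers of fibrations with fibers
$X(w_1), \ldots, X(w_m)$. Those given by Perrin's ``Construction 1''
include all the small resolutions. The main theorem of Brion and Kannan
\cite[Thm.~4.10]{BK21} deals with the smooth varieties arising from this
construction: the curves of a minimal family through a general point are
the lines through a point in a minuscule homogeneous space, which is a direct
factor of a fiber of the tower.

Their proof goes by induction on $m$. For a minimal family which is not
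contracted by the first fibration, they embed the curves through the base point
into the variety of lines of $X(w_1)$, and then compare dimensions by computing
anticanonical degrees (see \cite[Props.~4.7, 4.9]{BK21}). The comparison requires
an inequality of roots and an equality of Weyl groups. These were established
type by type in \cite{BK19}, and later uniformly, by Perrin and in
\cite[\S 5]{BK21}, with the help of minuscule quivers.

In this note, we prove the theorem directly (Theorem \ref{thm:main}), without
induction, dimension count or quivers. Here is the argument when $G$ is simple.
Let $B_L$ be the standard Borel subgroup of the Levi subgroup of $P$.
The solvable group $w B_L w^{-1}$ acts on $\hX(\hw)$ and fixes its base point.
It stabilizes \emph{only one} curve through that point, the strict transform
of the $w$-translate of the Schubert line; this comes down to the fact that
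a non-simple positive root is a sum of two positive roots (Proposition
\ref{prop:stable}). By Borel's fixed point theorem, every minimal family
contains this curve. But this curve is a line in the last fiber $X(w_m)$
of the tower, and so its deformations are the lines in the last fibers.

The idea of identifying a minimal family by means of a unique Borel-stable
curve is due to Brion and Fu, who applied it to complex almost homogeneous
varieties with reductive isotropy group (see \cite[Prop.~2.6]{BF}, and
\cite{BKP} for complete symmetric varieties). The action of $w B_L w^{-1}$
on lines occurs in \cite[\S 3]{HoM}, and in \cite[Props.~3.7, 4.7]{BK21}, where
it serves to realize the spaces of minimal curves through the base point as
Schubert varieties. Our contribution is to combine the two and to locate
the stable curve in the tower. No result of \cite{BK21} or \cite{BK19}
enters the proof.

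Section \ref{sec:rational} recalls what we need on rational curves.
The stable curves are determined in \S \ref{subsec:stable}. In
\S \ref{subsec:smooth}, we include for completeness a proof that smooth minuscule
Schubert varieties are homogeneous, a result of Brion and Polo. Perrin's varieties
are presented in \S \ref{subsec:perrin}, and the theorem is proved in
\S \ref{subsec:minimal}. As no special feature of Construction 1 is used,
we obtain it for all admissible decompositions. The proof also covers the
cominuscule case in characteristic $\neq 2$ (Remarks \ref{rem:final}),
an extension suggested in the introduction of \cite{BK21}.

\medskip

\noindent
{\bf Notation and conventions.}
We work over an algebraically closed field $k$ of any characteristic.
Varieties are integral, points are $k$-rational, and algebraic groups
are smooth and linear. A \emph{curve} in a variety is a closed subvariety
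of dimension $1$. We use Borel's fixed point theorem in the following form:
a connected solvable algebraic group acting on a projective scheme has a fixed
point in every connected component (see \cite[10.4]{Borel}).

\section{Families of rational curves}
\label{sec:rational}

Let $X$ be a smooth projective variety, and $\Hom_{\bir}(\bP^1,X)$ the scheme
of those morphisms $\bP^1 \to X$ which are birational onto their image.
The quotient of its normalization by $\Aut(\bP^1)$ is denoted by
$\RatCurves(X)$. The connected components of this quotient are quasi-projective
varieties (see \cite[II.2.11, II.2.15]{Kollar}), called the
\emph{families of rational curves} on $X$. For a family $\cK$ and a point
$a \in X$, the members of $\cK$ through $a$ form a closed subset $\cK_a$,
which we equip with its reduced structure. The family is \emph{minimal}
if $\cK_a$ is non-empty and projective for general $a$.

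A line bundle on $X$ has the same degree on all the members of a family.
Also, an action of a connected algebraic group on $X$ induces an action
on every family. The next lemma is standard; the argument for (ii) is that
of \cite[Lem.~2.1]{BF}.

\begin{lemma}\label{lem:free}
Let a connected algebraic group $B$ act on $X$, and let $a \in X$ be a point
such that the differential $\fb \to T_a X$ of the orbit map is surjective.

\begin{enumerate}

\item[{\rm (i)}] A family $\cK$ is minimal if and only if $\cK_a$ is
non-empty and projective.

\item[{\rm (ii)}] Every rational curve through $a$ is represented by a unique
point of $\RatCurves(X)$. In particular, it belongs to a unique family.

\item[{\rm (iii)}] Let $\cU \to M$ be a Zariski locally trivial $\bP^1$-bundle
over a reduced scheme of finite type, and $\cU \to X$ a morphism which maps
each fiber birationally onto a curve through $a$. Then the resulting map
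$M \to \RatCurves(X)$ is a morphism.

\end{enumerate}

\end{lemma}

\begin{proof}
(i) The orbit $Ba$ is open, and $\cK_{ba} = b \, \cK_a$ for all $b \in B$.

(ii) Let $f : \bP^1 \to X$ be the normalization of the curve; it is unique
up to $\Aut(\bP^1)$. The vector fields coming from $\fb$ generate $f^* T_X$
at any point of $f^{-1}(a)$. So $f^* T_X$ is a direct sum of line bundles
of non-negative degrees, and $H^1(\bP^1, f^* T_X) = 0$. This vanishing implies
that $\Hom_{\bir}(\bP^1,X)$ is smooth at $f$ (see \cite[II.1.7]{Kollar}).
Hence its normalization map is an isomorphism over a neighborhood of $f$.

(iii) Locally on $M$, we obtain a morphism to $\Hom_{\bir}(\bP^1,X)$.
It takes values in the smooth locus, as just seen, and thus lifts
to the normalization.
\end{proof}

\section{Minuscule Schubert varieties}
\label{sec:schubert}

\subsection{Roots and cells}
\label{subsec:roots}

Let $G$ be a simply-laced semi-simple algebraic group. We take $G$ to be
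simply-connected, which does not affect any of the varieties below. Fix a maximal
torus and a Borel subgroup $T \subset B$, with roots $R$, positive roots $R^+$,
simple roots $S$, Weyl group $W$ and length function $\ell$. We write
$U_{\beta} \subset G$ and $\fg_{\beta} \subset \fg$ for the root subgroup
and the root space of $\beta \in R$. For $v \in W$, let $\dot v \in G$ be
a representative, and set
\[ R^+(v) := \{ \beta \in R^+ ~\vert~ v(\beta) \notin R^+ \}. \]

A subset $I \subset S$ defines a parabolic subgroup $P = P_I \supset B$,
with Levi subgroup $L = L_I \supset T$. Let $R_L$ be the root system of $L$,
and $B_L := B \cap L$. Denote by $x$ the base point of $G/P$, and by $W^I$
the set of those $v \in W$ such that $R^+(v)$ does not meet $I$; equivalently,
$R^+(v)$ does not meet $R_L$. For $v \in W^I$, the Schubert variety $X_P(v)$
is the closure of the cell $Bvx$. By the Bruhat decomposition, the map
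\begin{equation}\label{eqn:cell}
\prod_{\beta \in R^+(v)} U_{-\beta} \longrightarrow \dot v^{-1} B v x,
\quad (g_{\beta}) \longmapsto \Big( \prod_{\beta} g_{\beta} \Big) x
\end{equation}
is a $T$-equivariant isomorphism, for any ordering of the factors.

Let $\varpi$ be the sum of the fundamental weights associated with
$S \setminus I$. The corresponding line bundle $\cO(1)$ is the smallest
ample line bundle on $G/P$. It is very ample, and the curves of degree $1$
are called \emph{lines}. For $\alpha \in S \setminus I$, the curve
\[ \Lambda_{\alpha} := X_P(s_{\alpha}) = \overline{U_{-\alpha} x} \]
has degree $\langle \varpi, \alpha^{\vee} \rangle = 1$; it is a
\emph{Schubert line}.

From now on, we assume that $P$ (or $G/P$) is \emph{minuscule}, i.e.,
$\langle \varpi, \beta^{\vee} \rangle \leq 1$ for all $\beta \in R^+$.
For $\beta$ in the root lattice, let $d(\beta)$ be the sum of the coefficients
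in $\beta$ of the elements of $S \setminus I$. Since $G$ is simply-laced,
we have $d(\beta) = \langle \varpi, \beta^{\vee} \rangle$ for every root $\beta$.
The additive function $d$ vanishes on $R_L$, and our assumption reads
\begin{equation}\label{eqn:level}
d(\beta) = 1 \quad \text{for all } \beta \in R^+ \setminus R_L.
\end{equation}
Applied to the highest roots, this shows that each simple factor of $G$
has at most one simple root outside $I$.

\subsection{Stable curves}
\label{subsec:stable}

Let $v \in W^I$, and set
\[ H_v := \dot v B_L \dot v^{-1}. \]
This connected solvable group fixes $vx$. It is contained in $B$, since $v$
sends the positive roots of $L$ to positive roots. In particular, $H_v$
acts on $X_P(v)$.

\begin{proposition}\label{prop:stable}
The $H_v$-stable curves in $X_P(v)$ through $vx$ are exactly the lines
$v \Lambda_{\alpha}$, where $\alpha \in S \cap R^+(v)$.
\end{proposition}

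\begin{proof}
These lines lie in $X_P(v)$ by (\ref{eqn:cell}), and they are $H_v$-stable
as $\Lambda_{\alpha}$ is $B$-stable.

Conversely, let $C$ be a $B_L$-stable curve in $v^{-1} X_P(v)$ through $x$.
By (\ref{eqn:cell}), an open neighborhood of $x$ in $v^{-1} X_P(v)$ is an affine
space on which $T$ acts linearly, with pairwise non-proportional weights.
A point with two non-zero coordinates has a $T$-orbit of dimension at least $2$.
So $C$ is the closure of a coordinate axis: $C = \overline{U_{-\beta} x}$
for some $\beta \in R^+(v)$. Its tangent line at $x$ is the image of
$\fg_{-\beta}$ in $T_x(G/P) = \fg/\fp$, and is stable by $B_L$.

Suppose that $\beta$ is not simple. Then $\beta = \gamma + \delta$ with
$\gamma, \delta \in R^+$. As $d(\beta) = 1$, we may assume that $d(\gamma) = 0$
and $d(\delta) = 1$. Then $U_{\gamma} \subset B_L$, and therefore
\[ [\fg_{\gamma}, \fg_{-\beta}] \subset \fg_{-\beta} + \fp. \]
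The left-hand side equals $\fg_{-\delta}$, because the corresponding structure
constant in a Chevalley basis is $\pm 1$ in simply-laced type
(see \cite[25.2]{Humphreys}). This is absurd, since $\delta \neq \beta$
and $-\delta$ is not a root of $P$. Thus, $\beta$ is simple and
$C = \Lambda_{\beta}$.
\end{proof}

\subsection{Smooth Schubert varieties}
\label{subsec:smooth}

The following is a consequence of \cite[Prop.~3.3]{BP}. We deduce it from
the well-known fact that $X_P(v)$ is a cone in a neighborhood of $x$.

\begin{lemma}\label{lem:smooth}
If $X_P(v)$ is smooth, then it is a minuscule homogeneous space, and its
smallest ample line bundle is the restriction of $\cO(1)$.
\end{lemma}

\begin{proof}
Let $N$ be the group generated by the $U_{-\beta}$, where
$\beta \in R^+ \setminus R_L$; the orbit map identifies $N$ with an open
neighborhood of $x$ in $G/P$. By (\ref{eqn:level}), these root subgroups commute,
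so that $N$ is a vector group, and some one-parameter subgroup of $T$ acts on $N$
by non-trivial homotheties. Hence $N_v := \{ g \in N ~\vert~ gx \in X_P(v) \}$
is a closed cone. Being smooth at its vertex, it is a linear subspace,
and in particular a subgroup. So $N_v$ stabilizes $\overline{N_v x} = X_P(v)$.

The reduced stabilizer of $X_P(v)$ in $G$ is a parabolic subgroup $P_J \supset B$.
The orbit $P_J x$ is dense in $X_P(v)$ as it contains $N_v x$, and is closed
as an image of $P_J/B$. Thus,
\[ X_P(v) = P_J x = L_J x \simeq L_J/(L_J \cap P). \]
Finally, $L_J \cap P$ is the parabolic subgroup of $L_J$ associated with
$J \cap I$. It inherits (\ref{eqn:level}), and $\varpi$ restricts to the sum
of the fundamental weights of $[L_J,L_J]$ associated with $J \setminus I$.
\end{proof}

\section{Generalized Bott-Samelson varieties}
\label{sec:gbs}

\subsection{Perrin's construction}
\label{subsec:perrin}

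For $v \in W$, set $P^v := P_{S \setminus R^+(v)}$ and $X(v) := X_{P^v}(v)$.
One says that $v$ is minuscule when $P^v$ is. Let $G_v$ be the group generated by
the $U_{\pm \alpha}$ such that $s_{\alpha}$ occurs in a reduced expression of $v$,
and choose $\dot v$ in $G_v$. Set
\[ Q_v := P^v \cap G_v, \quad
E_v := \overline{(B \cap G_v) \, \dot v \, Q_v} \subset G_v, \]
so that $E_v/Q_v \simeq X(v)$.

We now fix a minuscule element $w$ and take $P = P_I = P^w$; thus,
$S \setminus I = S \cap R^+(w)$. Let $\hw = (w_1, \ldots, w_m)$ be a
\emph{generalized reduced decomposition} of $w$: this means that
$w = w_1 \cdots w_m$ and the lengths add up. Starting from a point $\hX_{m+1}$,
Perrin defines
\[ \hX_j = \hX(w_j, \ldots, w_m) := E_{w_j} \times^{Q_{w_j}} \hX_{j+1}
\quad (j = m, \ldots, 1), \]
a locally trivial fibration over $X(w_j)$ with fiber $\hX_{j+1}$. Its points
are written $[g_j, \ldots, g_m]$. The generalized Bott-Samelson variety is
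$\hX = \hX(\hw) := \hX_1$, with base point $\hx := [\dot w_1, \ldots, \dot w_m]$.

This definition requires an action of $Q_{w_j}$ on $\hX_{j+1}$, which is provided
by Perrin's condition that $\hw$ be \emph{admissible}. The condition holds for
his good decompositions, and in particular for those obtained by Construction 1
(see \cite[\S\S 5.2, 5.4]{Pe07}). We will only use the following two properties,
which are part of the construction of $\hX$ for admissible $\hw$ (see
\cite[\S\S 5.1, 5.2]{Pe07}, and the expositions in \cite[\S 4.2]{BK21}
and \cite[\S 3]{BS}).

\begin{enumerate}

\item[(a)] For $1 \leq j \leq m$, the variety $\hX_j$ is projective and carries
an action of a parabolic subgroup of $G$ which contains $B$, and also
$Q_{w_{j-1}}$ if $j \geq 2$. The product map
\[ \hX_j \longrightarrow X(w_j \cdots w_m), \quad
[g_j, \ldots, g_m] \longmapsto g_j \cdots g_m P^{w_j \cdots w_m} \]
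is an equivariant birational morphism. For $j = 1$, we denote it by
$\hpi : \hX \to X(w)$.

\item[(b)] For $1 \leq i \leq m$, the map
$\hf_{i-1} : [g_1, \ldots, g_m] \mapsto [g_1, \ldots, g_{i-1}]$ is a morphism
from $\hX$ to the projective variety $\hX(w_1, \ldots, w_{i-1})$ (a point if $i = 1$).
Its fiber through $\hx$ is identified with $\hX_i$ via
$[g_i, \ldots, g_m] \mapsto [\dot w_1, \ldots, \dot w_{i-1}, g_i, \ldots, g_m]$.

\end{enumerate}

The largest open subset of $X(w)$ over which $\hpi$ is an isomorphism is non-empty
and $B$-stable. Therefore, \emph{$\hpi$ is an isomorphism over the cell $Bwx$},
and $\hx$ is the only point above $wx$.

Next, we single out the last fiber of the tower relative to a given simple factor
of $G$. When $G$ is simple and $w_m \neq 1$, the objects in the following lemma
are just $i = m$, $v = w_m$, $\varphi = \hf_{m-1}$, and $Z$ is a point.

\begin{lemma}\label{lem:fiber}
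Let $\alpha \in S \setminus I$. There exist an index $i$, a factorization
$w = uv$ with $S \cap R^+(v) = \{ \alpha \}$, and an isomorphism
$\hX_i \simeq Y \times Z$, where $Y := X_P(v)$, such that:

\begin{enumerate}

\item[{\rm (i)}] $\hx = (vx,z)$ for some $z \in Z$, and $\hpi(p,z) = \dot u p$
for all $p \in Y$, where $\dot u$ is a suitable representative of $u$.

\item[{\rm (ii)}] The set $Y \times \{ z \}$ is a fiber of a morphism $\varphi$
from $\hX$ to a projective variety.

\end{enumerate}

\end{lemma}

\begin{proof}
Write $G = G' \times G''$, where $G'$ is the simple factor having $\alpha$ as a root,
and indicate the two components of any object by $'$ and $''$. We have $w' \neq 1$,
as $\alpha \in R^+(w)$. Let $i$ be the largest index such that $w'_i \neq 1$, and set
\[ v := w'_i, \quad u := w_1 \cdots w_{i-1} \, w''_i \, w_{i+1} \cdots w_m. \]
Then $w = uv$ and $\ell(w) = \ell(u) + \ell(v)$, whence $R^+(v) \subset R^+(w)$.
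So the non-empty set $S \cap R^+(v)$ consists of simple roots of $G'$ outside $I$,
and $\alpha$ is the only such root. It follows that $v \in W^I$ and
$Q_v = P \cap G_v$, so that $g \mapsto gx$ identifies $E_v/Q_v$ with $Y$.

We have $E_{w_i} = E_v \times E_{w''_i}$ and $Q_{w_i} = Q_v \times Q_{w''_i}$.
Since $G'$ acts trivially on $G/P^{w_{i+1} \cdots w_m}$, its subgroup $Q_v$
acts trivially on $\hX_{i+1}$ by (a). Hence
\[ \hX_i = Y \times Z, \quad \text{where} \quad
Z := E_{w''_i} \times^{Q_{w''_i}} \hX_{i+1}, \]
and $\hx = (vx,z)$ with $z := [\dot w''_i, \dot w_{i+1}, \ldots, \dot w_m]$.
View $Y$ in $G'x = G'/P'$. By its definition, $\hpi$ restricts to a product map
\[ Y \times Z \longrightarrow G'/P' \times G''/P'', \quad
(p,q) \longmapsto (\dot u' p, h(q)), \]
where $h(z) = u''x''$. This proves (i). As $\hx$ is the only point above $wx$,
we have $h^{-1}(h(z)) = \{ z \}$. So (ii) holds for $\varphi := (\hf_{i-1}, \hpi'')$,
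where $\hpi'' : \hX \to G''/P''$ is the second component of $\hpi$.
\end{proof}

\subsection{The minimal families}
\label{subsec:minimal}

For the decompositions obtained by Construction 1, the first assertion below is
\cite[Thm.~4.10]{BK21}.

\begin{theorem}\label{thm:main}
Let $w$ be a minuscule element of the Weyl group of a simply-laced semi-simple
group $G$, and $\hw = (w_1, \ldots, w_m)$ an admissible generalized reduced
decomposition of $w$ such that every $X(w_j)$ is smooth. For any minimal family
$\cK$ on $\hX(\hw)$, there are an index $1 \leq i \leq m$, a minuscule homogeneous
space $Y$ and an isomorphism
\[ \hX(w_i, \ldots, w_m) \simeq Y \times Z, \quad \hx \longmapsto (y,z), \]
such that $\cK_{\hx}$ is the set of all lines through $y$ in
$Y = Y \times \{ z \}$. Here $\hX(w_i, \ldots, w_m)$ is viewed as the fiber
of $\hf_{i-1}$ through $\hx$.

Moreover, the minimal families are in bijection with the simple roots
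made negative by $w$.
\end{theorem}

\begin{proof}
The varieties $\hX_j$ are smooth, since so are the $X(w_j)$. Recall that $\hpi$
is $B$-equivariant and is an isomorphism over $Bwx$. In view of (\ref{eqn:cell}),
Lemma \ref{lem:free} therefore applies to $(\hX,\hx)$. Also, $H_w$ fixes $\hx$,
and $C \mapsto \hpi(C)$ is an $H_w$-equivariant bijection from the curves in $\hX$
through $\hx$ to the curves in $X(w)$ through $wx$. By Proposition \ref{prop:stable},
the $H_w$-stable curves through $\hx$ are thus the rational curves $C_{\alpha}$
defined by
\[ \hpi(C_{\alpha}) = w \Lambda_{\alpha} \quad (\alpha \in S \setminus I). \]
Let $\cK^{\alpha}$ be the unique family that contains $C_{\alpha}$.
If $\cK$ is a minimal family, then $H_w$ has a fixed point in $\cK_{\hx}$
by Borel's theorem, and hence $\cK = \cK^{\alpha}$ for some $\alpha$.

It remains to describe $\cK^{\alpha}_{\hx}$ for a given $\alpha \in S \setminus I$.
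Take the notation of Lemma \ref{lem:fiber}, set $y := vx$ and identify $Y$
with $Y \times \{ z \} \subset \hX$. As $Y \times Z$ is smooth, so is $Y$;
it is then a minuscule homogeneous space by Lemma \ref{lem:smooth}. Let $M$ be
the set of lines in $Y$ through $y$, a closed reduced subscheme of a Grassmannian.

By Proposition \ref{prop:stable}, the group $H_v$ has a single fixed point in $M$,
namely $v \Lambda_{\alpha}$. So $M$ is connected, by Borel's theorem again.
This fixed line is $C_{\alpha}$, because $\hpi$ sends it to
$uv \Lambda_{\alpha} = w \Lambda_{\alpha}$. Hence the morphism
$M \to \RatCurves(\hX)$ given by Lemma \ref{lem:free} (iii) takes its values
in $\cK^{\alpha}_{\hx}$.

Conversely, let $C \in \cK^{\alpha}_{\hx}$. Every line bundle on $\hX$ has the same
degree on $C$ as on $C_{\alpha}$. For the pull-back of an ample line bundle
under $\varphi$, this degree is $0$; so $\varphi$ contracts $C$, and $C \subset Y$.
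For $\hpi^* \cO(1)$, which restricts to $\cO(1)$ on $Y$, this degree is $1$;
so $C$ is a line.

Thus, $M \to \cK^{\alpha}_{\hx}$ is bijective, which proves the first assertion.
As $M$ is projective, so is $\cK^{\alpha}_{\hx}$; that is, every $\cK^{\alpha}$
is minimal. Finally, if $C_{\beta} \in \cK^{\alpha}$, then
$v \Lambda_{\beta} \subset Y$, and hence $\beta = \alpha$ by Proposition
\ref{prop:stable}. So the families $\cK^{\alpha}$ are pairwise distinct.
\end{proof}

\begin{remarks}\label{rem:final}
(i) The bijection $M \to \cK^{\alpha}_{\hx}$ is an isomorphism. Indeed,
if $f : \bP^1 \to \hX$ parameterizes a member of $\cK^{\alpha}$, then
$\dot u^{-1} \hpi f$ is an isomorphism onto a line. This line is spanned by the images
of $0$ and $\infty$, and so depends algebraically on $f$. We obtain a morphism from
$\cK^{\alpha}$ to the Grassmannian, whose restriction to $\cK^{\alpha}_{\hx}$
is the required inverse.

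\smallskip \noindent
(ii) The first paragraph of the proof is valid for every projective $B$-equivariant
resolution of $X(w)$. When $G$ is simple, any such resolution has therefore
at most one minimal family.

\smallskip \noindent
(iii) Let $G$ be semi-simple of arbitrary type, and assume that $P = P^w$ satisfies
(\ref{eqn:level}), i.e., $P$ is cominuscule (see \cite{Schmidt} for the small
resolutions in this setting). Apart from (\ref{eqn:level}), the assumption that $G$ is
simply-laced was used only for the equality
$[\fg_{\gamma}, \fg_{-\beta}] = \fg_{-\delta}$ in Proposition \ref{prop:stable}.
Now (\ref{eqn:level}) forces every factor of type ${\rm G}_2$ to lie in $L$, and in
the other types the structure constant is $\pm 1$ or $\pm 2$. So, in characteristic
$\neq 2$, Theorem \ref{thm:main} holds for all $G$ with ``minuscule'' replaced by
``cominuscule'' throughout.
\end{remarks}

\begin{example}\label{ex:cone}
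We revisit \cite[Exs.~3.9, 4.12]{BK21}, where $G = \SL(4)$ and $w = s_1 s_3 s_2$.
Here $X(w)$ is the cone with vertex $x$ over a smooth quadric surface. The unique
$H_w$-stable curve through $wx$ is $w \Lambda_{\alpha_2}$, which joins $wx$ to
$w s_2 x = x$: it is the ruling of the cone. In the resolutions
\[ \hX(s_1, s_3 s_2), \quad \hX(s_3, s_1 s_2), \quad \hX(s_1, s_3, s_2), \]
its strict transform is a line in the last fiber, which is $\bP^2$, $\bP^2$ and
$\bP^1$ respectively. This accounts for the unique minimal family on each of them.
The cone itself has two minimal families, formed by the lines in its two systems
of planes. The ruling belongs to both, which is possible since it passes through
the singular point.
\end{example}

\end{document}
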